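\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tfeq}{T^{*}_{\mathrm{feq}}}
\newcommand{\Trg}{T_{\mathrm{rg}}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}

\title{Keisler's Order and the Construction of Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramsey proved that the PAC field coding a graph has SOP$_n$ exactly when the graph does. We extend this to the strict order property and to all order properties given by forbidden oriented graphs. In characteristic zero, we show that the Keisler class of the field coding an infinite graph is the join of the class of the graph and the least non-simple class. So every countable non-simple theory is Keisler equivalent to a pure PAC field. Assuming the geometric Lang conjecture, a second construction puts a pure field in every Keisler class.
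\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

How much of the diversity of first-order theories can be found among pure fields? For groups there is a good answer, since Mekler's construction \cite{Mek} turns a graph into a nilpotent group of about the same complexity. For fields, it was long expected that tameness leaves room only for a short list of classical examples.

Ramsey \cite{Ram} showed that a construction of Cherlin, van den Dries, and Macintyre \cite{CDM} can play the part of Mekler's. It attaches to a graph $\Gamma$ a projective profinite group $\widetilde{G_\Gamma}$, and any pseudo-algebraically closed (PAC) field $K_\Gamma$ with this absolute Galois group interprets $\Gamma$. His main theorem \cite[Theorem 5.12]{Ram}, which builds on work of Chatzidakis \cite{Cha19}, says that for each $n\geq 1$ the field has SOP$_n$ if and only if the graph does. (The cases $n=1,2,3$ coincide \cite{Mut1,Che}.) The field can still be more complicated than the graph. For infinite $\Gamma$ it is never simple.

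We measure this excess with Keisler's order, which compares countable theories by the regular ultrafilters that saturate them and has continuum many classes \cite{MS21}. Theorem \ref{thm:main} says that, for $\Gamma$ infinite and $K_\Gamma$ of characteristic zero, \emph{a regular ultrafilter saturates $K_\Gamma$ exactly when it saturates both $\Gamma$ and the least non-simple theory $\Tfeq$}. The construction therefore adds as little as non-simplicity allows. It follows that every non-simple theory is Keisler equivalent to a PAC field, and we obtain the complete list of classes containing a PAC field of characteristic zero. The same theorem extends Ramsey's result, in every characteristic, from cycles to arbitrary families of forbidden oriented graphs, and to the strict order property. These results are unconditional.

One would like \emph{every} class to contain a field, and our list shows that PAC fields of characteristic zero do not suffice. Conant, Freitag, Terry, Tran, Walsberg, and Ye \cite{New} have constructed a stable field that is not separably closed, assuming the geometric Lang conjecture, of which OpenAI has announced a proof (see \cite[Section 3]{New}). They also announce a way of coding graphs in such fields that preserves stability and other combinatorial dividing lines, leaving the details to future work. Using their admissible extensions, we prove in Theorem \ref{thm:all} that every theory is Keisler equivalent to a pure field interpreting it. This theorem is conditional on the same conjecture.

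Section \ref{sec:ultra} collects what we need about ultrapowers. Section \ref{sec:groups} reduces types and saturation in the inverse system of $\widetilde{G_\Gamma}$ to a vector space carrying the graph. It is a short substitute for the finer analysis in \cite[Sections 3 and 4]{Ram}. Section \ref{sec:PAC} passes from the group to the field, the main new ingredient being a gluing lemma for covers of the line. Section \ref{sec:all} gives the conditional construction and depends only on Section \ref{sec:ultra}.

\section{Ultrapowers and their saturation}\label{sec:ultra}

\subsection{Keisler's order}

Theories are complete and countable, with infinite models. We write $a[t]$ for the coordinates of a representative of an element $a$ of an ultraproduct. A function is \emph{internal} if it is an ultraproduct of functions. If $\U$ is a regular ultrafilter on $\lambda$, then $|\omega^\U|=2^\lambda$, and every subset of an ultrapower $X^\U$ of size at most $\lambda$ lies in an ultraproduct of finite sets.

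Such a $\U$ \emph{saturates} $M$ if $M^\U$ is $\lambda^+$-saturated. This depends only on $\Th(M)$ \cite{Kei}. We write $T_0\trianglelefteq T_1$ if every regular ultrafilter saturating $T_1$ saturates $T_0$. This holds whenever $T_1$ interprets $T_0$. Let $\Trg$ be the theory of the random graph, and $\Tfeq$ the model completion of the theory of a parametrized family of equivalence relations $E_p$.

\begin{fact}\label{fact:keisler}
\begin{enumerate}
\item \cite{Mal} If $T$ is unstable, then $\Trg\trianglelefteq T$.
\item \cite{Mal,MS16} If $T$ is not simple, then $\Tfeq\trianglelefteq T$.
\item \cite{Sh71} A partial elementary map of a structure to itself extends to an automorphism of some ultrapower.
\end{enumerate}
\end{fact}

The next lemma is essentially Malliaris's analysis of these two theories \cite{Mal}.

\begin{lem}\label{lem:internal}
Let $\U$ be regular on $\lambda$ and let $X,Y$ be nonempty countable sets. Suppose $\U$ saturates $\Tfeq$, or $Y$ is finite and $\U$ saturates $\Trg$. Then any function $f$ from a subset of $X^\U$ of size at most $\lambda$ to $Y^\U$ extends to an internal function.
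\end{lem}

\begin{proof}
In the first case, take a model of $\Tfeq$ with distinct parameters $p_u$ ($u\in X$) and elements $e_y$ ($y\in Y$) that are pairwise inequivalent under every $E_{p_u}$. In the ultrapower, the conditions $E_{p_u}(z,e_{f(u)})$ for $u\in\operatorname{dom}f$ are finitely satisfiable, so they hold of some $c$. Send $u$ to the unique $y$ with $E_{p_u}(c,e_y)$, or to a default value if there is none. In the second case, regard $X\times Y$ as a set of vertices of the random graph. Choose $c$ which, for $u\in\operatorname{dom}f$, is adjacent to $(u,y)$ exactly when $y=f(u)$, and argue in the same way.
\end{proof}

The usual bi-interpretation with a graph needs a finite language. For Keisler's order, countable languages do no harm.

\begin{lem}\label{lem:graph}
Every theory $T$ is Keisler equivalent to a countable infinite graph that interprets a model of $T$.
\end{lem}

\begin{proof}
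Let $M\models T$ be countable and let $R_n\subseteq M^{r_n}$ ($n<\omega$, $r_n\geq1$) list its nonempty $\emptyset$-definable relations. Call the elements of $M\sqcup\bigsqcup_nR_n$ nodes. Choose distinct integers $j(n,i)\geq2$, and join each tuple in $R_n$ to its $i$th coordinate by a new path of length $j(n,i)$. Attach a leaf to each element of $M$ and $\aleph_0$ infinite rays to each node. The resulting graph $\Gamma$ interprets $M$.

Let $\U$ be countably incomplete and $\kappa=|\omega^\U|$. Paths of nonstandard length break into rays and two-way infinite lines. So $\Gamma^\U$ consists of the same construction applied to $M^\U$, with $\kappa$ rays at each node, together with $\kappa$ lines and $\kappa$ stars made of $\kappa$ rays.

Suppose $\U$ is regular on $\lambda$ and saturates $M$. Let $P\subseteq\Gamma^\U$ have size at most $\lambda$, and let $a$ lie in an ultrapower $\Gamma'$ of $\Gamma^\U$. Each vertex outside the lines and stars is attached to a finite tuple from the corresponding ultrapower $M'$ of $M$. By saturation and Fact \ref{fact:keisler}(3), after enlarging $\Gamma'$, some automorphism of $M'$ fixes the tuples of $P$ and moves the tuple of $a$ into $M^\U$. It lifts to an automorphism of $\Gamma'$ fixing $P$. As $\kappa>\lambda$, exchanging stars, lines, or rays at a common node now moves $a$ into $\Gamma^\U$ while fixing $P$. So $\U$ saturates $\Gamma$.
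\end{proof}

\subsection{Graphs on independent sets}

Let $D$ be an $\mathbb F_2$-vector space or an algebraically closed field of characteristic zero. Let $\Gamma=(V,R)$ be a graph on an infinite independent set $V\subseteq D$, and put $\mathbf D=(D,V,R)$. The following is a simple instance of the theory of $H$-structures \cite{BV}.

\begin{lem}\label{lem:indep}
\begin{enumerate}
\item If $\U$ is regular on $\lambda$, then $\dim(D^\U/V^\U)>\lambda$.
\item If $\bar v$ is from $V$ and $\bar a$ is independent over $V$, then the type of $\bar v\bar a$ in $\mathbf D$ depends only on $\Th(D)$, the length of $\bar a$, and the type of $\bar v$ in $\Gamma$.
\item If $\kappa>\aleph_0$, $\Gamma$ is $\kappa$-saturated, and $\dim(D/V)\geq\kappa$, then $\mathbf D$ is $\kappa$-saturated.
\end{enumerate}
In particular, $\mathbf D$ is Keisler equivalent to $\Gamma$.
\end{lem}

\begin{proof}
(1) Take distinct $v_{m,i}\in V$ for $m,i<\omega$ and put $s_{m,n}=\sum_{i<n}v_{m,i}$. For a fixed infinite $n\in\omega^\U$, the $s_{m,n}$ with $m\in\omega^\U$ are independent over $V^\U$.

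(2) By (1), we may assume that the two structures being compared have $\aleph_1$-saturated graphs and infinite dimension over them. Consider the isomorphisms $\acl(\bar v\bar a)\to\acl(\bar v'\bar a')$ that match finite tuples as in the statement, where $\acl$ is taken in $D$. They preserve $V$ and $R$, and we claim that they form a back-and-forth system. If a new element lies in $\acl(V\bar a)$, add finitely many vertices to $\bar v$ and use saturation of the graph. Otherwise add it to $\bar a$ and use the infinite dimension.

(3) Put the parameters inside $\acl(\bar v\bar a)$, for tuples of length less than $\kappa$. The same extension step sends any element of an elementary extension into $D$, over $\acl(\bar v\bar a)$. The resulting map is elementary by the proof of (2).
\end{proof}

\section{Groups that code graphs}\label{sec:groups}

\subsection{Homomorphisms as tuples}

Homomorphisms of profinite groups are continuous. We write $\Phi(G)$ for the Frattini subgroup, $\bar G=G/\Phi(G)$, and $\G(K)$ for the absolute Galois group of a field $K$. A homomorphism from a projective group lifts along any epimorphism of profinite groups \cite[Section 22.3]{FJ}.

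Let $S(G)$ be the inverse system of $G$, the many-sorted structure of cosets of open normal subgroups \cite[Section 1.1]{Ram}. A homomorphism to a finite group $A$ is determined by its fibres, so we may treat $\Hom(G,A)$ as a definable set in $S(G)$. The \emph{type} of a homomorphism $G\to\Pi$, for $\Pi$ profinite, is the type of the family of its composites with the finite quotients of $\Pi$. It determines the image.

\begin{fact}[\cite{CDM}; see {\cite[Appendix 1]{Cha02}}]\label{fact:systems}
The structures $S(G)$ form an elementary class, as do those with $G$ projective. For a field $K$ we have $S(\G(K^\U))=S(\G(K))^\U$, and $K\preceq K'$ implies $S(\G(K))\preceq S(\G(K'))$.
\end{fact}

\subsection{Graph groups}

Fix distinct odd primes $p,q$, and let $\ell$ range over $\{p,q\}$. Write $C_n$ for the cyclic group of order $n$ and $D_\ell$ for the dihedral group of order $2\ell$. Let $\mathcal C$ be the class of finite groups $P\rtimes T$ with $P$ abelian of exponent dividing $pq$ and $T$ an elementary abelian $2$-group. It is closed under quotients. By Maschke's theorem its members are subdirect products of copies of $C_2$, $C_\ell$, and $D_\ell$, so they have trivial Frattini subgroup.

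Let $\Ch(G)$ be the vector space $\Hom(G,C_2)$, and let $\Ch_\ell(G)$ be the set of its nonzero elements that factor through a quotient isomorphic to $D_\ell$.

\begin{defn}\label{def:gg}
A projective profinite group $G$ is a \emph{graph group} if:
\begin{enumerate}
\item $\bar B\in\mathcal C$ for every finite quotient $B$ of $G$;
\item $C_\ell$ is not a quotient of $G$, and each element of $\Ch_\ell(G)$ factors through only one quotient $G/N\cong D_\ell$;
\item $V=\Ch_p(G)$ is infinite and linearly independent, and each element of $\Ch_q(G)$ is a sum of two elements of $V$.
\end{enumerate}
Its graph is $(V,R)$, where $vRv'$ means $v+v'\in\Ch_q(G)$. We view $\Ch(G)$ as a structure $(\Ch(G),+,V,R)$ of the kind in Lemma \ref{lem:indep}.
\end{defn}

These conditions are elementary in $S(G)$, and $S(G)$ interprets $\Ch(G)$.

Here are the examples. Let $F_r(X)$ denote the free pro-$r$ group on $X$. For a finite graph $\Gamma=(V,R)$, with $R$ regarded as a set of unordered pairs, and a finite set $I$, put
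$$G(\Gamma,I)=(F_p(V)\times F_q(R))\rtimes F_2(V\sqcup I).$$
The generator indexed by $b\in V\sqcup I$ in the last factor inverts the generator of $v\in V$ if $b=v$, inverts the generator of $e\in R$ if $b\in e$, and fixes the other generators. For arbitrary $\Gamma$ and $I$, take the inverse limit over finite induced subgraphs and finite subsets, along the maps that kill the extra generators.

The Sylow subgroups of $G(\Gamma,I)$ are free, so it is projective \cite[Proposition 22.10.4]{FJ}. Its Frattini quotient is $(C_p^V\times C_q^R)\rtimes C_2^{V\sqcup I}$. Hence, for infinite $\Gamma$, it is a graph group with graph $\Gamma$, and $V\sqcup I$ is a basis of its character space. The group $G(\Gamma,\emptyset)$ is $\widetilde{G_\Gamma}$ \cite[Section 2.4]{Ram}.

\begin{lem}\label{lem:ext}
Let $G$ be a graph group and $Q'$ a quotient of a graph group. Let $\rho:G\to Q$ and $\pi:Q'\to Q$ be epimorphisms. Suppose $\iota:\Ch(Q')\to\Ch(G)$ is a linear injection with $\iota\pi^*=\rho^*$ that sends each $\Ch_\ell(Q')$ into $\Ch_\ell(G)$. Then there is an epimorphism $\rho':G\to Q'$ that induces $\iota$ and satisfies $\pi\rho'=\rho$.
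\end{lem}

\begin{proof}
Let $H$ be one of $G,Q,Q'$. By Definition \ref{def:gg}(1), $\bar H$ is the maximal pro-$\mathcal C$ quotient of $H$. In particular $\pi(\Phi(Q'))=\Phi(Q)$. By Definition \ref{def:gg}(2),
$$\bar H=\Bigl(\prod_\ell\prod_{w\in\Ch_\ell(H)}C_\ell(w)\Bigr)\rtimes T_H,$$
where $T_H$ is any $2$-Sylow subgroup. It is dual to $\Ch(H)$ and acts on $C_\ell(w)\cong C_\ell$ through $w$. Choose $T_G$ and $T_{Q'}$ with the same image in $\bar Q$.

Define $\sigma:\bar G\to\bar Q'$ on $T_G$ as the dual of $\iota$. For $u\in\Ch_\ell(Q')$, let $\sigma$ map $C_\ell(\iota u)$ isomorphically to $C_\ell(u)$. If $u\in\pi^*\Ch_\ell(Q)$, these two factors map isomorphically to the same factor of $\bar Q$, and we take the compatible isomorphism. Otherwise both die in $\bar Q$. Let $\sigma$ kill the remaining factors. Then $\sigma$ is an epimorphism over $\bar Q$.

The map $Q'\to Q\times_{\bar Q}\bar Q'$ is onto, because $\pi(\Phi(Q'))=\Phi(Q)$. So $(\rho,\sigma)$ lifts to $\rho':G\to Q'$. This lift is onto modulo $\Phi(Q')$, hence onto.
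\end{proof}

\subsection{Types and saturation}

\begin{prop}\label{prop:group}
Let $G,G'$ be graph groups.
\begin{enumerate}
\item Epimorphisms $G\to Q$ and $G'\to Q$ have the same type if the induced copies of $\Ch(Q)$ have the same type in $\Ch(G)$ and $\Ch(G')$.
\item If $\kappa>\aleph_0$ and $\Ch(G)$ is $\kappa$-saturated, then so is $S(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $Q$ is finite and both inverse systems are $\aleph_1$-saturated. The pairs of epimorphisms as in the statement then form a back-and-forth system. Indeed, let $G\to Q'\to Q$ be a larger finite quotient. Realize in $\Ch(G')$ the type of $\Ch(Q')$ over $\Ch(Q)$, and apply Lemma \ref{lem:ext}.

(2) Put the parameters inside $S(Q)$ for a quotient $Q$ with $|S(Q)|<\kappa$. An element of an elementary extension $S(G')$ lies in $S(Q')$ for some $G'\to Q'\to Q$ with $|S(Q')|<\kappa$. The same step gives an epimorphism $G\to Q'$ over $Q$, which has the type of $G'\to Q'$ by (1).
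\end{proof}

\begin{prop}\label{prop:terms}
Let $\Gamma$ and $I$ be infinite, $G=G(\Gamma,I)$, and let $N$ be the disjoint union of $\Gamma$ and the pure set $I$. There are countably many maps $t$, each from a definable set of $N$ to a set $\Hom(G,A)$, whose images cover all the $\Hom(G,A)$, and such that $\psi(t_1(\bar b_1),\dots,t_n(\bar b_n))$ is definable in $N$ for every parameter-free formula $\psi$ of $S(G)$.
\end{prop}

\begin{proof}
A finite tuple $\bar b$ from $N$ gives a projection $\pi_{\bar b}:G\to G_\delta$ onto a finitely generated group that depends only on the quantifier-free type $\delta$ of $\bar b$. For each homomorphism $\alpha$ from $G_\delta$ to a finite group, take the map $t(\bar b)=\alpha\pi_{\bar b}$. There are countably many of these. Their images cover, by the definition of $G$ as an inverse limit.

For definability, fix the quantifier-free type of $\bar b=\bar b_1\dots\bar b_n$. Then $(t_i(\bar b_i))_i=\alpha\pi_{\bar b}$ for a single $\alpha$, with image $Q$, say. By Proposition \ref{prop:group}(1) and compactness, $\psi$ is equivalent on epimorphisms onto $Q$ to a formula of $\Ch(G)$ in the induced characters. These characters are fixed sums of entries of $\bar b$. Now apply Lemma \ref{lem:indep}(2) and compactness.
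\end{proof}

\section{PAC fields}\label{sec:PAC}

\subsection{Preliminaries}

Write $E^s$ for the separable closure of $E$. A \emph{placement} of $E$ in $K$ is an embedding $j:E^s\to K^s$ such that $K$ is a separable extension of $j(E)$. It induces a homomorphism $\G(K)\to\G(E)$.

\begin{fact}\label{fact:PAC}
Let $K$ be a PAC field.
\begin{enumerate}
\item (\cite{CDM}; see \cite[Appendix 1]{Cha02}) Let $j,j'$ be placements of $E$ in $K$ and in $K'\equiv K$. If the induced homomorphisms have the same type, then $j(E)$ and $j'(E)$ have the same type.
\item \cite[Lemma 20.2.2]{FJ} Suppose $K$ is $\aleph_1$-saturated and $M\preceq K$. Let $E/M$ be regular, where $E$ is countable and has degree of imperfection at most that of $K$. Then every homomorphism $\G(K)\to\G(E)$ over $\G(M)$ is induced by a placement fixing $M^s$.
\item \cite{Dur,Cha99} If $K$ is not separably closed, it is unstable. If $K$ is unbounded, that is, has infinitely many separable extensions of some degree, it is not simple.
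\item \cite[Section 28.10]{FJ} If $\G(K)\cong\widetilde{G_\Gamma}$, then $K$ interprets $\Gamma$.
\end{enumerate}
\end{fact}

\subsection{Order properties}

In this subsection formulas may have parameters, from any model of the theory. A \emph{chain} for $\varphi(x,y)$ is a sequence with $\varphi(a_i,a_j)$ for all $i<j$. We say that $\varphi$ has \emph{long chains} if it has chains of every finite length. An \emph{oriented graph} is a directed graph with no loops or $2$-cycles. The formula $\varphi$ \emph{omits} an oriented graph $D$ if $\{\varphi(x_i,x_j):(i,j)\text{ an edge of }D\}$ is inconsistent.

\begin{defn}
For a set $\mathcal F$ of oriented graphs, a theory has SOP$(\mathcal F)$ if some formula has long chains and omits every member of $\mathcal F$. A formula $\psi$, possibly of another theory, \emph{imitates} $\varphi$ if it has long chains, omits every oriented graph that $\varphi$ omits, and is transitive if $\varphi$ is.
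\end{defn}

For $n\geq3$, Shelah's SOP$_n$ \cite{Sh96} is the case where $\mathcal F$ consists of the directed $n$-cycle. Taking all these cycles gives the fully finitary strong order property. The strict order property says that some transitive formula has long chains and omits the directed triangle. All of these pass along imitation.

The following argument refines Chatzidakis's amalgamation method \cite{Cha19} from types to formulas.

\begin{prop}\label{prop:down1}
Let $K$ be PAC. Every formula $\varphi$ of $\Th(K)$ with long chains is imitated by a formula of $\Th(S(\G(K)))$.
\end{prop}

\begin{proof}
Work in a sufficiently saturated $\KK\equiv K$, and put $G=\G(\KK)$.

\textbf{Step 1: an independent chain.} Let $M\preceq\KK$ be countable and contain the parameters of $\varphi$ and an infinite chain. Let $(a_i)_{i<\omega}$ be a Morley sequence over $M$ in a limit type of that chain. Then $\varphi(a_j,a_i)$ holds for $i<j$, and $\operatorname{tp}(a_n/Ma_{<n})$ is finitely satisfiable in $M$. Put $E_i=\operatorname{dcl}(Ma_i)$, and for finite $w\subseteq\omega$ let $E_w=M(E_i:i\in w)$. The $E_i$ are isomorphic regular extensions of $M$, and are linearly disjoint by finite satisfiability.

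Each extension $\KK/E_w$ is separable. To see this in characteristic $r>0$, note first that $\KK$ is separable over the definably closed fields $M$ and $E_i$. Extend an $r$-basis $B$ of $M$ to an $r$-basis $B\sqcup B_i$ of $E_i$. It suffices to show that $B\cup B_{\leq n}$ is $r$-independent in $\KK$ for all $n$. At the first failure, some $b\in B_{<n}$ lies in $\KK^r(B,B_n,B_{<n}\setminus\{b\})$. Finite satisfiability lets us replace $B_n$ by elements of $M$, and hence delete it. This contradicts the minimality of $n$.

Fix $M^s$-isomorphisms $E_0^s\to E_i^s$ taking $E_0$ to $E_i$ and $a_0$ to $a_i$, and use them as identifications. For $i\neq j$, extend the identifications of $E_0^s$ with $E_i^s$ and of $E_1^s$ with $E_j^s$ to an identification of $E_{01}^s$ with $E_{ij}^s$. Put
$$\Pi_0=\G(M),\qquad\Pi_1=\G(E_0),\qquad\Pi_2=\G(E_{01}).$$
Restriction maps $\Pi_2$ onto $\Pi'=\Pi_1\times_{\Pi_0}\Pi_1$. From now on placements fix $M^s$, and homomorphisms from $G$ to these groups are over $\Pi_0$.

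\textbf{Step 2: the formula $\psi$.} There are a finite quotient $A$ of $\Pi_2$ and a formula $\theta$ such that, whenever a placement $\iota$ of $E_{01}$ induces $\tau:G\to\Pi_2$,
$$\varphi(\iota a_0,\iota a_1)\iff\theta(\tau_A),$$
where $\tau_A$ is the composite $G\to A$. Otherwise, for each finite set of formulas there would be two placements agreeing on those formulas but not on $\varphi$. An ultraproduct of these pairs would contradict Fact \ref{fact:PAC}(1).

Let $A'$ be the largest common quotient of $A$ and $\Pi'$, as quotients of $\Pi_2$. Then $\Pi_2\to A\times_{A'}\Pi'$ is onto. Choose a finite quotient $A_1$ of $\Pi_1$ such that $\Pi'\to A'$ factors through the image of $\Pi'$ in $A_1\times A_1$. Let $A_0$ be the largest common quotient of $A_1$ and $\Pi_0$, and let $Y$ be the definable set of homomorphisms $G\to A_1$ over $A_0$. By projectivity, each element of $Y$ lifts to $\Pi_1$.

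For $\alpha,\alpha'\in Y$, let $\psi(\alpha,\alpha')$ say that the induced map $G\to A'$ lifts to a homomorphism $G\to A$ satisfying $\theta$. By projectivity again, for \emph{any} lifts $\rho,\rho':G\to\Pi_1$ of $\alpha,\alpha'$,
\begin{equation}\tag{$*$}
\psi(\alpha,\alpha')\iff(\rho,\rho')\text{ lifts to some }\tau:G\to\Pi_2\text{ with }\theta(\tau_A).
\end{equation}
The sequence $(a_i)$ shows that $\psi$ has long chains.

\textbf{Step 3: amalgamation.} Let $D$ be an oriented graph on a finite set $w\subseteq\omega$, and suppose that $\alpha_i\in Y$ ($i\in w$) satisfy $\psi$ along its edges. Choose lifts $\rho_i$, and for each edge $(i,j)$ choose $\tau_{ij}:G\to\G(E_{ij})$ as in $(*)$. Each unordered pair carries at most one edge. Moreover
$$E_{ij}^s\cap E_{w\setminus\{i\}}^sE_{w\setminus\{j\}}^s=E_i^sE_j^s,$$
as one sees by specializing the elements of $E_{w\setminus\{i,j\}}$ into $M^{\alg}$ \cite[1.9]{CH}. So we can glue the $\rho_i$, and then the $\tau_{ij}$ one at a time, to a homomorphism into the Galois group over $E_w$ of the compositum of their fields. Lift it to $\G(E_w)$. By Fact \ref{fact:PAC}(2), the lift comes from a placement $\iota$ of $E_w$. Then $\varphi(\iota a_i,\iota a_j)$ holds along the edges of $D$.

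By compactness, $\psi$ therefore omits whatever $\varphi$ omits. If $\varphi$ is transitive, take $D$ to be the path $0\to1\to2$. Then $\varphi(\iota a_0,\iota a_2)$ holds, so the restriction of $\iota$ to $E_{02}^s$ witnesses $\psi(\alpha_0,\alpha_2)$ by $(*)$.
\end{proof}

\begin{prop}\label{prop:down2}
Let $\Gamma$ be infinite. Every formula $\psi$ of $\Th(S(\widetilde{G_\Gamma}))$ with long chains is imitated by a formula of $\Th(\Gamma)$.
\end{prop}

\begin{proof}
Take an $\aleph_1$-saturated $\Gamma'\equiv\Gamma$ and a copy $I$ of its vertex set. By Lemma \ref{lem:indep} and Proposition \ref{prop:group}, $S(G(\Gamma',I))$ is an $\aleph_1$-saturated model of $\Th(S(\widetilde{G_\Gamma}))$. We may take the parameters of $\psi$ in this model, which then contains a chain of length $\omega_1$. Infinitely many terms of the chain lie in the image of one map $t$ from Proposition \ref{prop:terms}. So $\psi(t(\bar b),t(\bar b'))$ imitates $\psi$. The parameters are also values of such maps, so this relation is definable in $\Gamma'\sqcup I$, and hence in $\Gamma'$.
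\end{proof}

\subsection{Gluing covers of the line}

Let $K$ have characteristic zero, and fix an algebraic closure $\Omega$ of $K(x)$. Let $\mathcal S(K)$ be the set of pairs $s=(f,n)$ with $f\in K[x]$ monic and squarefree and $n\geq1$. Put $(f',n')\leq(f,n)$ if $f'\mid f$ and $n'\leq n$.

Let $L_s\subseteq\Omega$ be the compositum of the Galois extensions of $K^{\alg}(x)$ of degree at most $n$ that are unramified outside $\infty$ and the zeros of $f$. It is Galois over $K(x)$. For a profinite group $\Pi$, let $N_n(\Pi)$ be the intersection of its open normal subgroups of index at most $n$. By the Riemann existence theorem, $\Gal(L_s/K^{\alg}(x))$ is the finite group $\Delta_{d,n}=\hat F_d/N_n(\hat F_d)$, where $\hat F_d$ is free profinite of rank $d=\deg f$.

A \emph{form} of $L_s$ is a field $F\supseteq K(x)$ that is regular over $K$ and satisfies $FK^{\alg}=L_s$.

\begin{lem}\label{lem:glue}
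Let $\mathcal S\subseteq\mathcal S(K)$ be finite and downward closed. For $s\in\mathcal S$ let $F_s$ be a form of $L_s$, with $F_{s'}\subseteq F_s$ whenever $s'\leq s$. Then the compositum of the $F_s$ is regular over $K$.
\end{lem}

\begin{proof}
Given $\sigma\in\G(K)$, let $\sigma_s$ be its unique extension to $L_s$ fixing $F_s$. It suffices to find a common extension of the $\sigma_s$. Extend $\sigma$ to $\tilde\sigma\in\G(K(x))$. The elements $g_s=\tilde\sigma^{-1}\sigma_s\in\Gal(L_s/K^{\alg}(x))$ are compatible under restriction, and we need a common extension of these. We use the device by which Moore showed that simplicial groups are Kan complexes.

Let $Z$ be the set of zeros of the polynomials occurring in $\mathcal S$. Let $\Pi$ be the Galois group of the maximal extension of $K^{\alg}(x)$ unramified outside $Z\cup\{\infty\}$. It is free on inertia generators $\gamma_z$, $z\in Z$. Let $r_f$ be the retraction of $\Pi$ that fixes $\gamma_z$ if $f(z)=0$ and kills it otherwise. Then $r_fr_{f'}=r_{\gcd(f,f')}$, and restriction to $L_{f,n}$ is the map $\Pi\to r_f\Pi/N_n(r_f\Pi)$.

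List the polynomials occurring in $\mathcal S$ in order of degree, and let $n(f)$ be the largest $n$ with $(f,n)\in\mathcal S$. Suppose $g\in\Pi$ extends $g_{f',n(f')}$ for all $f'$ listed before $f$. Put $n=n(f)$ and choose $h\in r_f\Pi$ such that $gh$ extends $g_{f,n}$.

If $f'$ is a proper divisor of $f$, then $n(f')\geq n$, so $g$ and $gh$ agree on $L_{f',n}$. Hence
$$r_{f'}(h)\in N_n(r_{f'}\Pi)\subseteq N_n(r_f\Pi).$$
We may therefore replace $h$ by $h\,r_{f'}(h)^{-1}$, after which $r_{f'}(h)=1$. Since the retractions commute, any earlier relation $r_{f''}(h)=1$ survives. Doing this for each proper divisor, we obtain $r_{f'}(h)=r_{\gcd(f,f')}(h)=1$ for every $f'$ listed before $f$. So $gh$ meets the earlier requirements as well as the new one, and we conclude by induction.
\end{proof}

\subsection{Saturating a PAC field}

\begin{thm}\label{thm:PAC}
Let $K$ be a PAC field of characteristic zero that is not algebraically closed. Put $T=\Trg$ if $K$ is bounded, and $T=\Tfeq$ otherwise. A regular ultrafilter saturates $K$ if and only if it saturates both $S(\G(K))$ and $T$.
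\end{thm}

\begin{proof}
We may assume that $K$ is countable. Let $\U$ be regular on $\lambda$, and put $K^*=K^\U$ and $G=\G(K^*)$.

Suppose $K^*$ is $\lambda^+$-saturated. Then $\U$ saturates $T$ by Facts \ref{fact:keisler} and \ref{fact:PAC}(3). Any $\lambda$ elements of $S(G)$ lie in $S(\G(E))$ for some $E\preceq K^*$ of size at most $\lambda$. By Fact \ref{fact:systems}, a type over them is realized in $S(\G(E'))$ for some $E'\succeq E$ of size at most $\lambda$. Embed $E'$ elementarily in $K^*$ over $E$, and extend the embedding to algebraic closures over $E^{\alg}$. This realizes the type in $S(G)$.

Conversely, suppose $\U$ saturates $S(\G(K))$ and $T$. Let $E\preceq K^*$ have size at most $\lambda$, and let $a\notin E$ lie in an elementary extension of $K^*$. A placement of $E(x)$ over $E^{\alg}$ with $x\mapsto a$ induces a homomorphism to $\G(E(x))$. By saturation of $S(G)$, some $\rho:G\to\G(E(x))$ over $\G(E)$ has the same type. By Fact \ref{fact:PAC}(1), it is enough to find a placement of $E(x)$ in $K^*$, over $E^{\alg}$, that induces $\rho$.

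We work inside $\Omega^\U$. The map $\G(K^*(x))\to G\times_{\G(E)}\G(E(x))$ is onto, so $(\mathrm{id},\rho)$ lifts to $\tilde\rho:G\to\G(K^*(x))$. For $s\in\mathcal S(E)$, form $L_s$ over $K^*$, and let $F_s$ be the fixed field of $\tilde\rho(G)$ in $L_s$. These are forms, increasing with $s$. Every element of $E(x)^{\alg}$ lies in some $L_s$. So there is a set $R\subseteq\bigcup_sF_s$ of size at most $\lambda$ with $E(x)^{\alg}\subseteq(K^*)^{\alg}[R]$.

\textbf{Claim.} There is a $K^*$-algebra homomorphism $K^*[R]\to K^*$.

\emph{Proof of Claim.} Write $F_s=K^*(x,y_s)$ and put $F_s[t]=K(x,y_s[t])$. Let $s=(f,n)$ and $d=\deg f$. The equation of $y_s$ is absolutely irreducible, and defines geometrically a Galois cover with group $\Delta_{d,n}$, unramified outside $\infty$ and the zeros of $f$. These are constructible conditions on the coefficients, and they characterize forms of $L_s$. So $F_s[t]$ is a form of $L_{s[t]}$ for almost all $t$.

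Next, there are functions $\Psi_t$ on $\mathcal S(K)$ such that, for each $s\in\mathcal S(E)$, we have $\Psi_t(s[t])=F_s[t]$ for almost all $t$. If $K$ is unbounded, this is Lemma \ref{lem:internal}. Suppose $K$ is bounded. Forms correspond to sections of $\Gal(L_s/K(x))\to\G(K)$, and any two sections differ by a cocycle with values in $\Delta_{d,n}$. So the number of forms is at most
$$|\Hom(\G(K),\Delta_{d,n}\rtimes\operatorname{Aut}\Delta_{d,n})|<\aleph_0.$$
Number the forms of each $L_s$, and apply the finite case of Lemma \ref{lem:internal} separately for each $(d,n)$.

Choose finite sets $X_t\subseteq\mathcal S(K)$ and $R_t\subseteq\Omega$ whose ultraproducts contain $\mathcal S(E)$ and $R$. Let $\mathcal S_t$ consist of those $s$ such that, for all $s''\leq s'\leq s$,
$$s'\in X_t,\qquad\Psi_t(s')\text{ is a form of }L_{s'},\qquad\Psi_t(s'')\subseteq\Psi_t(s').$$
This set is finite and downward closed. Each $s\in\mathcal S(E)$ has finitely many predecessors in $\mathcal S(K)^\U$, and they all lie in $\mathcal S(E)$, because $E$ is relatively algebraically closed in $K^*$. Hence $s[t]\in\mathcal S_t$ for almost all $t$.

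By Lemma \ref{lem:glue}, the field $J_t$ generated over $K(x)$ by the $\Psi_t(s)$, $s\in\mathcal S_t$, is regular over $K$. As $K$ is PAC, there is a $K$-homomorphism $K[R_t\cap J_t]\to K$. The ultraproduct of these maps is defined on $K^*[R]$, which proves the claim.

Extend scalars to get $j:(K^*)^{\alg}[R]\to(K^*)^{\alg}$. Then $j\circ\tilde\rho(g)=g\circ j$ for all $g\in G$. As in the proof of \cite[Lemma 20.2.2]{FJ}, the restriction of $j$ to the field $E(x)^{\alg}$ is the required placement: it is injective, fixes $E^{\alg}$, maps $E(x)$ into $K^*$, and induces $\rho$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an infinite graph, and let $K_\Gamma$ be any PAC field with absolute Galois group $\widetilde{G_\Gamma}$.
\begin{enumerate}
\item For every set $\mathcal F$ of oriented graphs, $\Th(K_\Gamma)$ has SOP$(\mathcal F)$ if and only if $\Th(\Gamma)$ does. The same holds for the strict order property.
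\item If $K_\Gamma$ has characteristic zero, a regular ultrafilter saturates $K_\Gamma$ if and only if it saturates both $\Gamma$ and $\Tfeq$.
\end{enumerate}
\end{thm}

\begin{proof}
The field interprets $\Gamma$. So (1) follows from Propositions \ref{prop:down1} and \ref{prop:down2}. For (2), note that $K_\Gamma$ has infinitely many quadratic extensions. By Lemma \ref{lem:indep} and Proposition \ref{prop:group}(2), the same regular ultrafilters saturate $\Gamma$ and $S(\widetilde{G_\Gamma})$. Now apply Theorem \ref{thm:PAC}.
\end{proof}

\begin{cor}\label{cor:classes}
Every non-simple theory is Keisler equivalent to a PAC field of characteristic zero that interprets one of its models. The Keisler classes containing a PAC field of characteristic zero are exactly the minimum class, the class of $\Trg$, and the classes of the theories $T$ with $\Tfeq\trianglelefteq T$.
\end{cor}

\begin{proof}
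Suppose $\Tfeq\trianglelefteq T$, as is the case when $T$ is not simple. Take $\Gamma$ from Lemma \ref{lem:graph}. A field $K_\Gamma$ of characteristic zero exists by \cite[Corollary 23.1.2]{FJ}, and it is equivalent to $T$ by Theorem \ref{thm:main}(2).

Algebraically closed fields lie in the minimum class. For the other bounded PAC fields, such as the pseudofinite ones, every sort of the inverse system is finite, so Theorem \ref{thm:PAC} gives the class of $\Trg$. Unbounded PAC fields lie above $\Tfeq$.
\end{proof}

Lemma \ref{lem:glue} uses the freeness of the fundamental group of a punctured line. We do not know whether Theorem \ref{thm:main}(2) holds in positive characteristic.

\section{A field in every class}\label{sec:all}

Fields now have characteristic zero. Throughout this section we \textbf{assume the geometric Lang conjecture}: every smooth projective complex variety of general type has a nonempty Zariski open subset such that all closed subvarieties meeting it are of general type. Points count as varieties of general type. The conjecture enters only through Fact \ref{fact:adm}(4).

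\subsection{Admissible extensions}

A finite tuple is \emph{of general type over} a field $A$ if its locus over $A^{\alg}$ is. For $A\subseteq B$, write $A\leq B$, and call $A$ \emph{closed} in $B$, if every tuple from $B$ of general type over $A$ lies in $A$. These are the admissible extensions of \cite[Lemma 4.4]{New}, and they are regular. A geometrically integral $A$-variety $X$ is \emph{admissible} if $A\leq A(X)$.

\begin{fact}[{\cite[3.2, 4.3, 4.5, 4.6, 5.2]{New}}]\label{fact:adm}
\begin{enumerate}
\item A concatenation of tuples of general type over $A$ is of general type over every extension of $A$. If $a$ is of general type over $A$, and $b$ is of general type over $A(a)$, then $ab$ is of general type over $A$.
\item The relation $\leq$ is transitive. If $B$ and $A'$ are linearly disjoint over $A$, then $A\leq B$ if and only if $A'\leq A'B$.
\item Admissibility is a constructible condition in algebraic families.
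\item If $A_t\leq B_t$ for all $t$, then $\prod_\U A_t\leq\prod_\U B_t$.
\end{enumerate}
\end{fact}

By (1), the tuples of $B$ of general type over $A$ generate the least closed subfield of $B$ containing $A$. We call it $\cl_B(A)$.

\begin{fact}\label{fact:geom}
Work over an algebraically closed field $k$.
\begin{enumerate}
\item \cite{Kaw} If $Y$ is smooth and projective and $f:Y\to\PP^1$ is surjective with connected fibres, then each $f_*\omega_{Y/\PP^1}^m$, $m\geq1$, is a sum of line bundles of nonnegative degree.
\item \cite{KO} There are only finitely many dominant rational maps from a given variety to a given variety of general type. Consequently, extending $k$ produces no new ones.
\item \cite{Abr} Let $E/k$ be finitely generated, and let $Z$ be a geometrically integral $E$-variety of general type and positive dimension. There is $c$ such that, for all large $n$, some tuple $w\in E(Z^n)$ of general type over $k$ satisfies $[E(Z^n):E(w)]\leq c$.
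\end{enumerate}
\end{fact}

Part (3) is the fibered power theorem. The tuple $w$ is the image of the generic point under the $n$-pointed birational moduli map, and $c$ is the order of the group of birational automorphisms of $Z$ over $E^{\alg}$.

The next two lemmas are uniformity statements of the kind underlying the stability theorem of \cite{New}. We claim no novelty for them, but prove them in the form we need. The use of fibered powers for uniformity goes back to \cite{CHM}.

\begin{lem}\label{lem:count}
If $A\leq B$ and $Q\subseteq B$ is countable, then $\cl_B(A(Q))$ is countably generated over $A$.
\end{lem}

\begin{proof}
We may assume that $Q$ is a finite tuple $a$ and, by Fact \ref{fact:adm}(2), that $A$ is algebraically closed. If the lemma fails, there are tuples $b_\alpha\in B$ ($\alpha<\omega_1$) of general type over $A(a)$ with $b_\alpha\notin A(a,b_{<\alpha})$. Each $u\in A$ belongs to the tuple $(u,\sqrt{u^5-1})$, which is of general type over $\Q$. So, after adding finitely many elements of $A$ to each $b_\alpha$, we may assume that it is of general type over $\Q^{\alg}(a)$.

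Choose a field $E$ generated over $\Q^{\alg}(a)$ by finitely many $b_\alpha$, and a variety $Z$ over $E^{\alg}$ containing uncountably many $b_\alpha$, with $\dim Z$ least. Then $\dim Z>0$. By minimality, all but countably many of the $b_\alpha$ in $Z$ are generic over $E$ and any given finitely many others. So there are independent generic points $e_0,e_1,\dots$ of $Z$ among the $b_\alpha$, with increasing indices above those used in $E$. In particular $Z$ is of general type.

Let $E'$ be the relative algebraic closure of $E$ in $E(e_0)$, so that $Z$ is defined over $E'$. Apply Fact \ref{fact:geom}(3), over $\Q^{\alg}$, to $E'(e_1,\dots,e_n)\subseteq B$. The tuple $w$ lies in $A$, because $A\leq B$. Hence $[AE'(e_1,\dots,e_n):AE']\leq c$ for all large $n$. But these fields strictly increase with $n$.
\end{proof}

\begin{lem}\label{lem:degree}
Let $A^*=\prod_\U A_t$, and let $a$ be a finite tuple in an ultraproduct of extensions of the fields $A_t$. If $\operatorname{trdeg}(a/A^*)=\operatorname{trdeg}(a[t]/A_t)$ for almost all $t$, then $A^*(a)\leq\prod_\U A_t(a[t])$.
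\end{lem}

\begin{proof}
First let $a=x$ be one transcendental element, and put $L=\prod_\U A_t(x)$. Since $L$ is linearly disjoint from $\prod_\U A_t^{\alg}$ over $A^*$, we may assume that the $A_t$ are algebraically closed. Write $k=A^*$. Then $k\leq L$ by Fact \ref{fact:adm}(4). An element of $L$ integral over $k[x]$ is represented by polynomials of bounded degree, so $L/k(x)$ is regular.

Let $b\in L$ be of general type over $k(x)$, and let $f:Y\to\PP^1$ be a smooth projective model of $k(x,b)/k(x)$. Suppose all the bundles $f_*\omega^m_{Y/\PP^1}$ are trivial. Then the canonical ring of the generic fibre is $\bigoplus_mH^0(Y,\omega^m_{Y/\PP^1})\otimes_kk(x)$. So the generic fibre is birational to the base change of a $k$-variety of general type. This variety has a generic point in $L$, so it is a point, and $b\in k(x)$.

Otherwise, by Fact \ref{fact:geom}(1), $mK_{Y/\PP^1}-F$ is effective for some $m$, where $F$ is a fibre. Choose $\phi\in k(x)$ of degree $2m+1$ such that $f$ is smooth over its branch values. The pullback $Y'$ of $Y$ along $\phi$ is smooth, and its relative canonical divisor is the pullback of $K_{Y/\PP^1}$. Writing $F'$ for a fibre of $Y'$, we find that
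$$mK_{Y'}-F'\sim mK_{Y'/\PP^1}-(2m+1)F'$$
is effective. Since $K_{Y'}$ is big on the generic fibre, $K_{Y'}+cF'$ is big for large $c$. Hence $(1+cm)K_{Y'}$ is big. But substituting $\phi$ for $x$ defines a $k$-embedding of $L$ in itself, and $k(Y')\cong k(x,b\circ\phi)\subseteq L$. This contradicts $k\leq L$.

Induction and Fact \ref{fact:adm}(2) give the lemma for an algebraically independent tuple. In general, choose a subtuple $\bar x$ of $a$ that is a transcendence basis for almost all $t$. Then $A^*(a)$ is finite over $A^*(\bar x)$, and $a$ generates $\prod_\U A_t(a[t])$ over $\prod_\U A_t(\bar x[t])$. Apply Fact \ref{fact:adm}(2) once more.
\end{proof}

\subsection{The construction}

Let $g\in\Q[x]$ be a quintic with five distinct rational roots, chosen so that no nontrivial M\"obius transformation permutes them. For $g(c)\neq0$, let $X_c$ be the genus two curve $y^2=(x-c)g(x)$. If $h$ is transcendental and $X_h\cong X_c$, then $c=h$. Indeed, the induced M\"obius transformation takes at least four roots of $g$ to roots of $g$. It is therefore defined over $\Q$, takes $h$ to $c$, and permutes the roots of $g$.

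Let $\Gamma=(V,R)$ be a countable infinite graph. Regard $V$ as a set of indeterminates, and put
$$k=\Q(V)^{\alg},\qquad H=V\cup\{v+v':vRv'\},\qquad F=k(\xi_h:h\in H),$$
where the $\xi_h$ are independent generic points of the curves $X_h$. The set $V$ consists of the elements of $H$ that are not sums of two elements of $H$. So $(k,H)$ is interdefinable with $(k,V,R)$.

Build a chain $F=K_0\leq K_1\leq\cdots$ in which $K_{n+1}$ is the function field of an admissible $K_n$-variety. Arrange that every admissible variety over every $K_n$ is used, after base change, at some later stage. Let $K=\bigcup_nK_n$. By Fact \ref{fact:adm}(2), each $K_n$ is closed in $K$, and
\begin{equation}\tag{$\dagger$}
\parbox{.82\textwidth}{for every admissible $K_n$-variety $X$, there is a $K_n$-embedding of $K_n(X)$ onto a closed subfield of $K$.}
\end{equation}

\begin{lem}\label{lem:core}
If $b\in F$ is of general type over $k$ and has transcendence degree $d$, then $b$ lies in the field generated over $k$ by $d$ of the $\xi_h$. The sets $k$ and $H$ are definable in the field $K$.
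\end{lem}

\begin{proof}
Write $b\in k(\xi_h:h\in J)$ with $J$ finite. Choose a maximal $J'\subseteq J$ such that the points $\xi_h$, $h\in J'$, are independent generics over $k(b)$. Then $|J\setminus J'|=d$. Over the field generated by these points, $b$ defines a dominant map from $\prod_{h\in J\setminus J'}X_h$ to its locus. This map is defined over $k$ by Fact \ref{fact:geom}(2).

Let $c\in k$ with $g(c)\neq0$. All points of $X_c(K)$ are of general type over $k$, so they have coordinates in $F$. By the first part, a point outside $X_c(k)$ gives a nonconstant map $X_h\to X_c$ for some $h\in H$. It is an isomorphism by Riemann--Hurwitz, so $c=h$. Thus, for a fixed rational $c$ with $g(c)\neq0$, the $x$-coordinates of the affine points of $X_c(K)$ form the set $k$. The set $H$ is then defined by $X_c(K)\neq X_c(k)$.
\end{proof}

\subsection{Ultrapowers of the field}

Let $L=K^\U$ with $\U$ countably incomplete. Write $k_L$ and $H_L$ for the ultrapowers of $k$ and $H$, and put $F_L=k_L(\xi_h:h\in H_L)$. The $\xi_h$ are again independent generic points. The field $F_L$ is generated by tuples of general type over $\Q$, so every closed subfield of $L$ contains it.

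For $\nu\in\omega^\U$, the field $K_\nu=\prod_\U K_{\nu[t]}$ is closed in $L$. Call a subset of $L$ \emph{bounded} if it lies in some $K_\nu$. The closure of a bounded field is bounded.

\begin{lem}\label{lem:coreclosed}
$F_L\leq L$.
\end{lem}

\begin{proof}
Let $b\in L$ be of general type over $F_L$. After adding finitely many $\xi_h$ to $b$, it is of general type over $k_L$. By Fact \ref{fact:adm}(4), the ultraproduct of the fields $\cl_{k(b[t])}(k)$ is closed in $\prod_\U k(b[t])$, so it contains $b$. Hence $b[t]$ is of general type over $k$ for almost all $t$, and so lies in $F$. By Lemma \ref{lem:core}, there is a finite tuple $\bar\xi$ of distinct $\xi_h$, $h\in H_L$, with $b\in\prod_\U k(\bar\xi[t])$. Lemma \ref{lem:degree} gives $b\in k_L(\bar\xi)$.
\end{proof}

\begin{prop}\label{prop:rich}
Let $A\leq L$ be bounded, and let $A\leq B$ with $B$ countably generated over $A$. Then $B$ embeds over $A$ onto a bounded closed subfield of $L$.
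\end{prop}

\begin{proof}
Let $A\subseteq K_\nu$. Enumerate generators of $B$, and let $Y_m$ be the locus over $A$ of the first $m$ of them. Represent $Y_m$ by varieties $Y_m[t]$ over $K_{\nu[t]}$. By Fact \ref{fact:adm}(3) and countable incompleteness, there is an infinite $n\in\omega^\U$ with the following property. For all $t$, the varieties $Y_0[t],\dots,Y_{n[t]}[t]$ are admissible, have the dimensions of $Y_0,\dots,Y_{n[t]}$, and each projects dominantly to the preceding one.

Take a generic point $(b_i[t])_{i<n[t]}$ of $Y_{n[t]}[t]$ in some extension of $K_{\nu[t]}$. For $m\leq n$ in $\omega^\U$, put
$$B_m=\prod_\U K_{\nu[t]}(b_{<m[t]}[t]),\qquad B'=K_\nu(b_i:i<\omega).$$
For finite $m$, the tuple $b_{<m}$ is generic in $Y_m$ over $K_\nu$. So we may identify $B$ with $A(b_i:i<\omega)$, which is linearly disjoint from $K_\nu$ over $A$. Hence $B\leq B'$.

\textbf{Claim.} $B'\leq B_m$ for some infinite $m\leq n$.

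\emph{Proof of Claim.} For infinite $m\leq n$, put $C_m=\cl_{B_m}(B')$. These fields decrease as $m$ decreases. Since $K_\nu\leq B_n$, Lemma \ref{lem:count} shows that $C_n$ is a countable union of finitely generated extensions $E_j$ of $K_\nu$.

There is no strictly decreasing $\omega_1$-sequence of fields between $K_\nu$ and $E_j$. Along such a sequence the transcendence degree would stabilize, and then the finite indices would increase $\omega_1$ times. By intersecting with the $E_j$, we see that there is no such sequence between $K_\nu$ and $C_n$ either. Every countable set of infinite integers has an infinite lower bound. Therefore $C_m$ takes a constant value $C$ for all sufficiently small infinite $m$.

An element of $C$ lies in $B_m$ for all infinite $m\leq n$, and hence for some finite $m$. So a tuple from $C$ of general type over $B'$ lies in $B_m$ and is of general type over $K_\nu(b_{<m})$, for a suitable finite $m$. By Lemma \ref{lem:degree}, it lies in $B'$. Such tuples generate $C$, so $C=B'$. This proves the claim.

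Take $m$ as in the claim. Applying $(\dagger)$ in each coordinate, and then Fact \ref{fact:adm}(4), we embed $B_m$ over $K_\nu$ onto a bounded closed subfield of $L$. Since $B\leq B'\leq B_m$, we are done.
\end{proof}

\begin{cor}\label{cor:bf}
The isomorphisms between bounded closed subfields of $L$ form a back-and-forth system. In particular, they are elementary.
\end{cor}

\begin{proof}
If $A\leq L$ is bounded and $a\in L$, then $\cl_L(A(a))$ is bounded, and is countably generated over $A$ by Lemma \ref{lem:count}. Transport it along the given isomorphism and apply Proposition \ref{prop:rich}.
\end{proof}

An ultrapower $L'=L^\V$ is again an ultrapower of $K$ by a countably incomplete ultrafilter, so all of the above applies to it.

\begin{lem}\label{lem:up}
Let $L'=L^\V$. Then $L$ and $F_{L'}$ are linearly disjoint over $F_L$, and $A\leq L$ implies $AF_{L'}\leq L'$.
\end{lem}

\begin{proof}
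The first assertion follows from \L o\'s's theorem, since $F_{L'}\subseteq(F_L)^\V$. Let $b\in L'$ be of general type over $AF_{L'}$. After adding elements of $F_{L'}$ to $b$, it is of general type over $\Q(e)$ for a finite tuple $e$ from $A$. By Lemmas \ref{lem:count} and \ref{lem:coreclosed}, $\cl_L(F_L(e))=F_L(Q)$ for a countable $Q\subseteq A$. Every realization in $L$ of the quantifier-free type of $b$ over $e$ lies in $F_L(Q)$.

Now $F_L(Q)$ is a countable union of $Q$-definable sets in the $\aleph_1$-saturated structure $(K,k,H,\xi)^\U$. If $b\notin F_{L'}(Q)$, realizing the type of $b$ over $eQ$ in that structure would give a contradiction.
\end{proof}

\begin{thm}\label{thm:all}
Assume the geometric Lang conjecture. Then every complete countable theory $T$ is Keisler equivalent to a pure field of characteristic zero that interprets a model of $T$.
\end{thm}

\begin{proof}
Take $\Gamma$ from Lemma \ref{lem:graph} and construct $K$ as above. It interprets $\Gamma$ by Lemma \ref{lem:core}. Let $\U$ be regular on $\lambda$ and saturate $\Gamma$, and put $L=K^\U$. By Lemma \ref{lem:indep}, $(k_L,H_L)$ is $\lambda^+$-saturated.

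Let $P\subseteq L$ have size at most $\lambda$, and let $a$ lie in an ultrapower $L'$ of $L$. We must realize $\operatorname{tp}(a/P)$ in $L$. By Lemmas \ref{lem:count} and \ref{lem:coreclosed}, we may enlarge $P$ so that $A=F_L(P)$ is closed in $L$. It is bounded, since $\U$ is regular. By Lemma \ref{lem:up}, $A'=F_{L'}(P)$ is closed in $L'$. So $\cl_{L'}(A'(a))=A'(Q)$ for some countable $Q$ containing $a$.

For $Z\subseteq k_{L'}$, write $F_Z=\Q(Z,\xi_h:h\in Z\cap H_{L'})$. Choose $Z_0\subseteq k_L$ of size at most $\lambda$ such that the ideal of $P$ over $F_L$ is defined over $F_{Z_0}$. By linear disjointness, so is its ideal over $F_{L'}$. Choose $Z\supseteq Z_0$ of size at most $\lambda$ such that the ideal of $PQ$ over $F_{L'}$ is defined over $F_Z$.

There is a map $\sigma:Z\to k_L$ that fixes $Z_0$ and is elementary in $(k_{L'},H_{L'})$. By Fact \ref{fact:keisler}(3), it extends to an automorphism of this structure once we replace $L'$ by an ultrapower. By Lemma \ref{lem:up}, this replacement preserves all our choices. Extend $\sigma$ to $F_{L'}$ by $\xi_h\mapsto\xi_{\sigma h}$, and then to $A'$ by fixing $P$. By Corollary \ref{cor:bf}, it extends further to an elementary map from $A'(Q)$ onto a bounded closed subfield. Replacing $Q$ and $a$ by their images, we may assume that the ideal of $PQ$ over $F_{L'}$ is defined over $F_L$.

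Now $A(Q)$ is linearly disjoint from $A'$ over $A$, so $A\leq A(Q)$ by Fact \ref{fact:adm}(2). Proposition \ref{prop:rich} gives an $A$-embedding $j$ of $A(Q)$ onto a bounded closed subfield of $L$. By Lemma \ref{lem:up}, $j$ extends to an isomorphism $A'(Q)\to A'(jQ)$ between bounded closed subfields of $L'$. This map is elementary, so $j(a)\in L$ realizes $\operatorname{tp}(a/P)$.
\end{proof}

\begin{cor}
Assume the geometric Lang conjecture. Then every class of Keisler's order contains a pure field. In particular, fields occupy continuum many classes.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:all} with \cite{MS21}.
\end{proof}

\end{document}
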